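\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{con}{Conventions}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}

\title[KMS states for Baumslag-Solitar semigroups]{A short route to the KMS states\\ on the Toeplitz algebras\\ of Baumslag-Solitar semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Clark, an Huef and Raeburn proved that at low temperatures the KMS states on the Toeplitz algebra of a Baumslag-Solitar semigroup are parametrised by the probability measures on the circle. We give a short and elementary proof of their theorem, which needs no divisibility hypothesis. The KMS condition reduces to two linear equations, and a single invertible operator on the algebra carries their solutions to the solutions at zero temperature. The phase transitions at the critical inverse temperature and at infinity follow quickly.
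\end{abstract}

\maketitle

\section{Introduction}

For positive integers $c$ and $d$, let $G=\langle a,b:ab^c=b^da\rangle$ be the Baumslag-Solitar group, and let $P$ be the monoid generated by $a$ and $b$. By a theorem of Spielberg \cite{SBS}, $(G,P)$ is a quasi-lattice ordered group in Nica's sense \cite{N}. Counting the $a$'s in a word gives a dynamics $\alpha$ on its Toeplitz algebra, and Clark, an Huef and Raeburn \cite{CaHR} found a phase transition for this dynamics at inverse temperature $\ln d$. Their main theorem \cite[Theorem~6.1]{CaHR} concerns $\beta>\ln d$. It attaches an explicit KMS$_\beta$ state to each probability measure on $\T$, says that there are no others, and says that the parametrisation is an affine homeomorphism when $d$ does not divide $c$.

The proof in \cite{CaHR} adapts the method of \cite{LR,LRR}. It develops the combinatorics of normal forms, finds a presentation of the algebra, and characterises KMS states by a case analysis of least upper bounds. The states are then built from induced representations, and are shown to be exhaustive by a reconstruction formula. The theorem has since been absorbed into results about right LCM monoids, which also remove the hypothesis on $c$ and $d$. Those of Afsar, Brownlowe, Larsen and Stammeier \cite{ABLS} and of Brownlowe, Larsen, Ramagge and Stammeier \cite{BLRS} induce representations through Fock-type Hilbert modules. That of Neshveyev and Stammeier \cite{NS} uses a groupoid model and the description of KMS states by measurable fields of traces.

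Here we show that none of these constructions is needed. Write $T_x$ for the isometry associated to $x\in P$, put $S_j=T_{b^ja}$ for $0\leq j<d$, and consider the map $\Lambda(X)=\sum_jS_j^*XS_j$ on the whole algebra. With $r=e^{-\beta}$, a state $\phi$ is KMS$_\beta$ exactly when it is invariant under $X\mapsto T_b^*XT_b$ and satisfies $\phi(S_jX)=r\phi(XS_j)$. Composition with $\Lambda$ preserves the first condition. Since $\Lambda(S_jX)=XS_j$, the second says that $\phi\circ(1-r\Lambda)$ vanishes on every $S_jX$, and this is the same condition with $r$ replaced by $0$. For $\beta>\ln d$ the operator $1-r\Lambda$ is invertible, so existence, exhaustion and injectivity all reduce at once to the case $r=0$. That case is Herglotz's theorem.

Several ingredients come from earlier work. The closest antecedent is Laca and Neshveyev's analysis of Toeplitz-Pimsner algebras \cite[\S2]{LN}, which follows Exel and Laca \cite{EL}. There a trace on the coefficient algebra is expanded as a geometric series in a transfer operator, and is then extended to a KMS state by inducing to the Fock module; see \cite{aHLRS} for the version for graphs. Maps such as $\Lambda$ are used to study KMS states in \cite{PWY} and \cite[Theorem~C]{Kak}. Written out, our series for the KMS states is the one in \cite[\S3]{BLRS}, where a conditional expectation onto the core plays the role of our compression $F$. That the KMS condition can be checked on generators is recorded in \cite[Lemma~1.9]{ALN}. Our contribution is the proof: when $1-r\Lambda$ is inverted on the whole algebra, rather than on traces of a subalgebra, there is no extension problem left to solve.

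Section~\ref{back} sets up notation and computes with $\Lambda$, and \S\ref{sect:char} reduces the KMS condition to two equations. The main theorem is Theorem~\ref{main}, and its proof is complete at the end of \S\ref{sect:large}. The last two sections recover the results of \cite{CaHR} on the critical inverse temperature and on ground states.

\section{Background}\label{back}

\subsection{The Toeplitz system}
Fix positive integers $c,d$, and let $G$ and $P$ be as above. The \emph{height} is the homomorphism $\theta:G\to\Z$ with $\theta(a)=1$ and $\theta(b)=0$. Because $(G,P)$ is quasi-lattice ordered \cite[Theorem~2.11]{SBS}, there is a $C^*$-algebra $A=C^*(G,P)$ generated by a universal Nica-covariant representation $T$ of $P$ by isometries. We use only the following basic properties of this construction \cite{N,LRold}:
\begin{itemize}
\item the elements $T_xT_y^*$ with $x,y\in P$ span a dense subspace of $A$;
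\item $T_x^*T_y=0$ whenever $xP\cap yP=\emptyset$;
\item there is a representation $\lambda$ of $A$ on $\ell^2(P)$ with $\lambda(T_x)e_y=e_{xy}$.
\end{itemize}
The dynamics is given by $\alpha_t(T_x)=e^{it\theta(x)}T_x$. The spanning elements are analytic, and by \cite[Proposition~8.12.3]{P} a state $\phi$ is KMS$_\beta$ if and only if
\begin{equation}\label{KMS}
\phi(T_xT_y^*X)=e^{-\beta(\theta(x)-\theta(y))}\phi(XT_xT_y^*)\quad\text{for all $x,y\in P$ and $X\in A$.}
\end{equation}

\begin{con}
Inverse temperatures are nonzero, so KMS states are automatically $\alpha$-invariant. We write $\N=\{0,1,2,\dots\}$, $\Prob(\T)$ for the probability measures on $\T$, and $M_t(\mu)=\int_\T z^t\,d\mu(z)$. Sets of states and of measures carry the weak* topology. Everything we do applies verbatim to the concrete Toeplitz algebra $\lambda(A)$, so we do not need to know that $\lambda$ is faithful.
\end{con}

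\subsection{The Baumslag-Solitar relation}
Britton's lemma \cite[\S IV.2]{LS} says the following about $G$. The element $b$ has infinite order, and if a word $b^{n_0}a^{\pm1}b^{n_1}\cdots a^{\pm1}b^{n_k}$ with $k\geq1$ represents the identity, then it contains a subword $a^{-1}b^na$ with $d\mid n$ or a subword $ab^na^{-1}$ with $c\mid n$. We put
\[
U:=T_b\quad\text{and}\quad S_j:=T_{b^ja}\quad\text{for $0\leq j<d$.}
\]

\begin{lemma}\label{letters}
Each $x\in P$ with $\theta(x)>0$ lies in exactly one of the sets $b^jaP$ with $0\leq j<d$. We have $S_i^*S_j=\delta_{i,j}1$, and for $t\in\N$
\begin{equation}\label{carry}
U^tS_j=S_iU^{nc}\quad\text{where $t+j=nd+i$ and $0\leq i<d$.}
\end{equation}
\end{lemma}

\begin{proof}
The relation $b^{nd+i}a=b^iab^{nc}$ gives \eqref{carry}, and shows that every element of positive height lies in some $b^iaP$ with $0\leq i<d$. If $b^iax=b^jay$ for positive words $x$ and $y$, then $x^{-1}a^{-1}b^{j-i}ay=e$. In this word every $a^{-1}$ precedes every $a$, so Britton's lemma forces $d\mid j-i$, and $i=j$. Thus the sets $b^jaP$ are disjoint, and $S_i^*S_j=0$ for $i\neq j$.
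\end{proof}

It follows that $Q:=1-\sum_{j}S_jS_j^*$ is a projection, and it is fixed by $\alpha$. We define $\Lambda:A\to A$ by
\[
\Lambda(X):=\sum_{j=0}^{d-1}S_j^*XS_j.
\]
This is a positive linear map with $\Lambda(1)=d1$ and $\|\Lambda\|=d$.

\begin{lemma}\label{Lambda}
For $X\in A$, $0\leq j<d$ and $t\in\N$ we have
\begin{align}
\Lambda(S_jX)&=XS_j,\label{L1}\\
\Lambda(U^*XU)-\Lambda(X)&=U^{*c}YU^c-Y\quad\text{where $Y=S_0^*XS_0$,}\label{L2}\\
\Lambda(U^t)&=\begin{cases}dU^{ct/d}&\text{if $d\mid t$}\\0&\text{otherwise.}\end{cases}\label{L3}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{L1} follows from $S_i^*S_j=\delta_{i,j}1$. By \eqref{carry}, we have $US_j=S_{j+1}$ for $j<d-1$ and $US_{d-1}=S_0U^c$, so the left-hand side of \eqref{L2} telescopes to the right-hand side. For \eqref{L3}, note that $i=j$ in \eqref{carry} exactly when $d\mid t$, and that then $n=t/d$.
\end{proof}

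\section{A test for KMS states}\label{sect:char}

For $r\geq0$, let $K_r$ be the set of states $\phi$ of $A$ such that
\begin{align}
\phi(U^*XU)&=\phi(X)&&\text{for all $X\in A$, and}\label{inv}\\
\phi(S_jX)&=r\phi(XS_j)&&\text{for all $X\in A$ and $0\leq j<d$.}\label{scale}
\end{align}

\begin{prop}\label{test}
Let $r=e^{-\beta}$. Then $K_r$ is the set of KMS$_\beta$ states of $(A,\alpha)$, and each $\phi\in K_r$ satisfies
\begin{equation}\label{defect}
\phi(X)-r\phi(\Lambda(X))=\phi(QXQ)\quad\text{for all $X\in A$.}
\end{equation}
\end{prop}

\begin{proof}
Let $\phi$ be a KMS$_\beta$ state. Then \eqref{scale} is a case of \eqref{KMS}. Since $\phi(UU^*)=\phi(U^*U)=1$, the Cauchy-Schwarz inequality gives $\phi(X(1-UU^*))=0$, and hence $\phi(U^*XU)=\phi(XUU^*)=\phi(X)$. So $\phi\in K_r$. Next, \eqref{scale} gives $r\phi(S_j^*XS_j)=\phi(S_jS_j^*X)$, so the left-hand side of \eqref{defect} is $\phi(QX)$. This equals $\phi(QXQ)$ by the KMS condition, because $Q$ is a projection fixed by $\alpha$.

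Conversely, let $\phi\in K_r$. Applying \eqref{inv} to $UX$ gives $\phi(UX)=\phi(XU)$. So $\phi(T_xX)=r^{\theta(x)}\phi(XT_x)$ holds for $x=b$, and by \eqref{scale} for $x=a$. Moving one letter at a time extends it to all $x\in P$. Taking adjoints gives $\phi(T_y^*X)=r^{-\theta(y)}\phi(XT_y^*)$, and these two identities together give \eqref{KMS}.
\end{proof}

\section{KMS states above the critical inverse temperature}\label{sect:large}

The following is \cite[Theorem~6.1]{CaHR}, without the hypothesis that $d$ does not divide $c$ in the last assertion.

\begin{thm}\label{main}
Let $\beta>\ln d$. For each $\mu\in\Prob(\T)$ there is a unique KMS$_\beta$ state $\psi_{\beta,\mu}$ of $(C^*(G,P),\alpha)$ such that, for all $t\in\N$,
\begin{equation}\label{formula}
\psi_{\beta,\mu}(T_{b^t})=(1-e^{-\beta}d)\Big(M_t(\mu)+\sum_{k\in I(t)}e^{-\beta k}d^kM_{c^kd^{-k}t}(\mu)\Big),
\end{equation}
where $I(t):=\{k\geq1:d\text{ divides }c^jd^{-j}t\text{ for }0\leq j<k\}$. The map $\mu\mapsto\psi_{\beta,\mu}$ is an affine homeomorphism of $\Prob(\T)$ onto the simplex of all KMS$_\beta$ states.
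\end{thm}

We first identify $K_0$, and then pass from $K_0$ to $K_r$. Let $W$ be the unilateral shift on $\ell^2(\N)$, let $\TT(\N)=C^*(W)$, and let $q:\TT(\N)\to C(\T)$ be the symbol homomorphism, which sends $W$ to the function $z$ \cite[\S3.5]{Murphy}. Define an isometry $J:\ell^2(\N)\to\ell^2(P)$ by $Je_n=e_{b^n}$, and a unital positive map by $F(X):=J^*\lambda(X)J$.

The range of $J$ is spanned by the $e_x$ with $\theta(x)=0$. It reduces $\lambda(U)$, which preserves heights, and it is orthogonal to the range of each $\lambda(S_j)$. Thus
\begin{equation}\label{F}
\begin{gathered}
F(U^*XU)=W^*F(X)W,\qquad F(U^sU^{*t})=W^sW^{*t},\\
F(S_jX)=0=F(XS_j^*).
\end{gathered}
\end{equation}
By Lemma~\ref{letters}, each spanning element $T_xT_y^*$ has one of the forms $U^sU^{*t}$, $S_jX$ or $XS_j^*$. Hence $F$ maps $A$ into $\TT(\N)$.

\begin{lemma}\label{zero}
For $\mu\in\Prob(\T)$, define $\omega_\mu(X):=\int_\T q(F(X))\,d\mu$. Then $\omega_\mu(U^t)=M_t(\mu)$ for $t\in\N$, and $\mu\mapsto\omega_\mu$ is an affine homeomorphism of $\Prob(\T)$ onto $K_0$.
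\end{lemma}

\begin{proof}
By \eqref{F}, $\omega_\mu$ belongs to $K_0$ and satisfies $\omega_\mu(U^sU^{*t})=M_{s-t}(\mu)$. The map is affine and continuous, and it is injective because the moments determine $\mu$. Since $\Prob(\T)$ is compact, it remains to prove surjectivity.

Let $\omega\in K_0$. The matrix $(\omega(U^{*t}U^s))_{s,t\in\N}$ is positive semidefinite, and its entries depend only on $s-t$. By Herglotz's theorem, there is $\mu\in\Prob(\T)$ with $\omega(U^{*t}U^s)=M_{s-t}(\mu)$. Using \eqref{inv} $s$ times gives $\omega(U^sU^{*t})=\omega(U^{*t}U^s)=\omega_\mu(U^sU^{*t})$. Both states vanish on the remaining spanning elements, by \eqref{scale} with $r=0$ and its adjoint. So $\omega=\omega_\mu$.
\end{proof}

\begin{prop}\label{key}
Suppose that $0<r<1/d$. Then the formulas
\begin{equation}\label{pair}
\omega=\frac{\phi-r\phi\circ\Lambda}{1-rd}\qquad\text{and}\qquad\phi=(1-rd)\sum_{k=0}^\infty r^k\omega\circ\Lambda^k
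\end{equation}
define mutually inverse affine homeomorphisms between $K_r$ and $K_0$.
\end{prop}

\begin{proof}
Since $\|r\Lambda\|<1$, the operator $1-r\Lambda$ on $A$ has the bounded inverse $\sum_kr^k\Lambda^k$. So \eqref{pair} defines mutually inverse weak* continuous linear maps on $A^*$. Let $\phi,\omega\in A^*$ be related by \eqref{pair}. We have to show that $\phi\in K_r$ if and only if $\omega\in K_0$.

Since $\Lambda(1)=d1$, we have $\phi(1)=\omega(1)$. By \eqref{L2}, if a functional $f$ satisfies \eqref{inv}, then so does $f\circ\Lambda$. Hence $\phi$ satisfies \eqref{inv} if and only if $\omega$ does. By \eqref{L1},
\[
(1-rd)\,\omega(S_jX)=\phi(S_jX)-r\phi(XS_j),
\]
so $\phi$ satisfies \eqref{scale} with parameter $r$ if and only if $\omega$ satisfies it with parameter $0$. Only positivity remains. If $\omega\in K_0$, then $\phi$ is positive because $\Lambda$ is. If $\phi\in K_r$, then $\omega$ is positive by \eqref{defect}.
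\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $r=e^{-\beta}$ and
\begin{equation}\label{series}
\psi_{\beta,\mu}:=(1-rd)\sum_{k=0}^\infty r^k\omega_\mu\circ\Lambda^k.
\end{equation}
By Lemma~\ref{zero} and Proposition~\ref{key}, $\mu\mapsto\psi_{\beta,\mu}$ is an affine homeomorphism of $\Prob(\T)$ onto $K_r$, which is the set of KMS$_\beta$ states by Proposition~\ref{test}. Iterating \eqref{L3} shows that, for $k\geq1$, $\Lambda^k(U^t)$ is $d^kU^{c^kd^{-k}t}$ if $k\in I(t)$ and is $0$ otherwise. This gives \eqref{formula}. Finally,
\[
(1-rd)M_t(\mu)=\psi_{\beta,\mu}(U^t)-r\psi_{\beta,\mu}(\Lambda(U^t)),
\]
so by \eqref{L3} the values of $\psi_{\beta,\mu}$ on the powers of $U$ determine $\mu$. Thus only one KMS$_\beta$ state satisfies \eqref{formula}.
\end{proof}

\section{KMS states at inverse temperature $\ln d$}\label{sect:crit}

In this section $d\geq2$, so that $\ln d\neq0$. Let $\OO(G,P)$ be the quotient of $A$ by the ideal generated by $Q$. The next two results contain those of \cite[\S7]{CaHR} on existence and uniqueness. The description by invariant measures has general counterparts in \cite[\S2]{LN} and \cite[\S3]{BLRS}.

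\begin{prop}\label{crit}
There are no KMS$_\beta$ states for $\beta<\ln d$, and a KMS$_\beta$ state factors through $\OO(G,P)$ if and only if $\beta=\ln d$. The equations $\phi(U^t)=M_t(\nu)$ for $t\in\N$ give a bijection between the KMS$_{\ln d}$ states $\phi$ and the measures $\nu\in\Prob(\T)$ such that, for all $t\in\N$,
\begin{equation}\label{fixed}
M_t(\nu)=\begin{cases}M_{ct/d}(\nu)&\text{if $d\mid t$}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{prop}

\begin{proof}
Let $\phi$ be a KMS$_\beta$ state. By \eqref{defect}, $\phi(Q)=1-e^{-\beta}d$. So $\beta\geq\ln d$, with equality if $\phi$ factors through $\OO(G,P)$. Suppose now that $\beta=\ln d$. Then $\phi(Q)=0$, so $\phi$ vanishes on $QA$ by the Cauchy-Schwarz inequality, and on $AQA$ by \eqref{KMS}. Hence $\phi$ factors through $\OO(G,P)$, and \eqref{defect} gives $\phi\circ\Lambda=d\phi$. As in Lemma~\ref{zero}, there is $\nu\in\Prob(\T)$ with $\phi(U^sU^{*t})=M_{s-t}(\nu)$, and \eqref{L3} gives \eqref{fixed}.

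Since $\phi$ is $\alpha$-invariant, $\phi(T_xT_y^*)=0$ unless $\theta(x)=\theta(y)$. If $x=b^iax'$ and $y=b^jay'$ with $0\leq i,j<d$, then \eqref{scale} gives
\begin{equation}\label{peel}
\phi(T_xT_y^*)=d^{-1}\delta_{i,j}\,\phi(T_{x'}T_{y'}^*).
\end{equation}
By induction on the height, $\nu$ determines $\phi$.

Conversely, suppose that $\nu$ satisfies \eqref{fixed}. Then $\omega_\nu(\Lambda^k(U^t))=d^kM_t(\nu)$ for all $k$, and \eqref{series} gives $\psi_{\beta,\nu}(U^t)=M_t(\nu)$ for every $\beta>\ln d$. Any cluster point of these states as $\beta$ decreases to $\ln d$ belongs to $K_{1/d}$ and has the same values on the $U^t$.
\end{proof}

\begin{cor}
There is a KMS$_{\ln d}$ state $\psi$ with $\psi(T_xT_y^*)=\delta_{x,y}d^{-\theta(x)}$. It is the only KMS$_{\ln d}$ state if and only if $d$ does not divide $c$.
\end{cor}

\begin{proof}
Haar measure satisfies \eqref{fixed}, and \eqref{peel} gives the formula for the corresponding state. If $d\nmid c$ and $t\geq1$, then $c^kd^{-k}t$ is not an integer for large $k$, so iterating \eqref{fixed} gives $M_t(\nu)=0$. Thus Haar measure is the only solution. If $d\mid c$, the uniform measure on the $d$th roots of unity is another.
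\end{proof}

\section{Ground states}\label{sect:ground}

We again allow $d=1$. A state $\phi$ is a \emph{ground state} if $\zeta\mapsto\phi(Y\alpha_\zeta(X))$ is bounded on the upper half-plane for all analytic $X$ and $Y$; it is enough to check this for spanning elements (see \cite[\S8.12]{P}). A \emph{KMS$_\infty$ state} is a limit of KMS$_{\beta_n}$ states with $\beta_n\to\infty$. The following is \cite[Theorem~8.1]{CaHR}, whose formula for the ground states can be read off from \eqref{F}.

\begin{thm}
The map $\rho\mapsto\rho\circ F$ is an affine homeomorphism of the state space of $\TT(\N)$ onto the set of ground states of $(A,\alpha)$. The state $\rho\circ F$ is KMS$_\infty$ if and only if $\rho$ factors through $q$.
\end{thm}

\begin{proof}
Let $\phi=\rho\circ F$. Then $\phi(Y\alpha_\zeta(T_xT_y^*))$ vanishes if $\theta(y)>0$, by \eqref{F}, and is a constant multiple of $e^{i\zeta\theta(x)}$ if $\theta(y)=0$. So $\phi$ is a ground state.

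Conversely, let $\phi$ be a ground state. Since $\phi(S_j\alpha_\zeta(S_j^*))=e^{-i\zeta}\phi(S_jS_j^*)$ is bounded on the upper half-plane, $\phi(S_jS_j^*)=0$. So $\phi$ vanishes on $S_jA$ and $AS_j^*$. Coburn's theorem \cite[Theorem~3.5.18]{Murphy} gives a unital homomorphism $\pi:\TT(\N)\to A$ with $\pi(W)=U$, and $\phi$ agrees with $(\phi\circ\pi)\circ F$ on the spanning elements. Since $F\circ\pi$ is the identity, $\phi\mapsto\phi\circ\pi$ is a continuous inverse for $\rho\mapsto\rho\circ F$.

Letting $r\to0$ in \eqref{inv} and \eqref{scale} shows that every KMS$_\infty$ state lies in $K_0$. On the other hand, \eqref{series} gives $\|\psi_{\beta,\mu}-\omega_\mu\|\leq2e^{-\beta}d$. So by Lemma~\ref{zero} the KMS$_\infty$ states are exactly the $\omega_\mu$, and these are the states $\rho\circ F$ for which $\rho$ factors through $q$.
\end{proof}

\end{document}
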